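# Exponentially Long Chaos in Quenched Boolean Networks with Scale-Free Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Boolean networks with a power-law in-degree distribution, keeping the connections and functions fixed in time. For every exponent $1<\gamma<2$ and every bias $0<p<1$, we prove that a trajectory visits exponentially many states before it repeats, with probability tending to one as the size $N$ grows. We also prove that two trajectories, even if they start one bit apart, have the overlap predicted by the annealed approximation at every step from time $N$ to an exponentially large time. The proof shows that the most connected elements act as a source of noise, and follows this noise down through all scales of connectivity.

---

Networks whose connectivities follow a power law, $P(k)\propto k^{-\gamma}$, are common models in biology and technology [1]. Their structure is well understood, but little has been proved about deterministic dynamics on them at long times. A standard example of such dynamics is Kauffman's model of gene regulation [2]. Each of $N$ genes is on or off, and is updated by a random Boolean function of some other genes. The connections and functions are *quenched*: they are drawn once and then kept fixed.

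Derrida and Pomeau [3] located the transition between order and chaos with the *annealed* approximation, which redraws the network at every step. Aldana [4] carried out this computation for scale-free in-degrees and functions of bias $p$. He found chaos for every $p$ when $1<\gamma\le2$, and a transition at an exponent $\gamma_c(p)$ between $2$ and $2.5$. Later work examined the neighborhood of this transition [5,6]. With the same approximation, Bastolla and Parisi [7] predicted that a chaotic trajectory takes a time exponential in $N$ to close on itself. This is known for the random map, in which every gene reads all the genes [8].

The annealed approximation is justified as long as the ancestors of a gene form a tree [9]. The theorems of Lynch [10] and of Seshadhri *et al.* [11] on damage spreading accordingly reach times of order $\log N$, for bounded in-degree. The generating-functional solution [12] takes $N\to\infty$ at fixed time. Exponential persistence has been proved for the threshold contact process [13], but that substitute for the model receives new randomness at every site and step. In a quenched network, an element with few inputs soon exhausts its truth table, and nothing obvious prevents trajectories from merging or closing.

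In this letter we prove, for $1<\gamma<2$, that the closing time of the quenched network is exponential and that the annealed overlap is correct for an exponentially long time. We know of no earlier exponential bound of either kind for a Kauffman ensemble in which a typical element has a bounded number of inputs. The range $2\le\gamma<\gamma_c(p)$ is not covered.

The network has $N$ elements with values in $\{0,1\}$. Their in-degrees $k_i$ are independent, with law $P_N(k)\propto k^{-\gamma}$ on $1\le k\le N$. Element $i$ reads a uniformly chosen ordered list of $k_i$ distinct elements. Its function $f_i$ is a table of $2^{k_i}$ independent *coins*, where a coin is a bit that equals $1$ with probability $p$. All elements are updated simultaneously. We write "whp" for "with probability tending to one as $N\to\infty$".

Let $\omega(X,Y)$ be the fraction of elements at which the states $X$ and $Y$ agree. For two trajectories $\Sigma_t$ and $\tilde\Sigma_t$ of the same network, put $x(t)=\omega(\Sigma_t,\tilde\Sigma_t)$. The annealed prediction [4] is $x(t+1)=F(x(t))$, where

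$$F(x)=1-2p(1-p)\Big[1-\frac1{\zeta(\gamma)}\sum_{k\ge1}k^{-\gamma}x^k\Big].\tag{1}$$

For $1<\gamma<2$ this map is increasing and convex, with $F(0)>0$, $F(1)=1$ and $F'(1^-)=\infty$. It therefore has a unique fixed point $x^*<1$, which attracts all of $[0,1)$.

**Theorem.** *Let $1<\gamma<2$ and $0<p<1$, and let $\Sigma_0\ne\tilde\Sigma_0$ be chosen independently of the network.*

*(a) There is $c=c(\gamma,p)>0$ such that whp the states $\Sigma_t$ and $\tilde\Sigma_t$, $0\le t\le e^{cN}$, are all different.*

*(b) For every $\varepsilon>0$ there is $c'>0$ such that whp*

$$|x(t)-x^*|\le\varepsilon\qquad\text{for all }N<t\le e^{c'N}.$$

Since there are only $2^N$ states, part (a) shows that the closing time (transient plus period) is $e^{\Theta(N)}$.

As in Ref. [7], we reveal each table entry only when it is first needed. An element that meets a new input pattern then tosses a coin. Only about $N^{2-\gamma}$ elements have enough inputs to keep doing so for an exponential time, and their coins alone would give a closing time of $\exp(cN^{2-\gamma})$. To reach $e^{cN}$, we first replace a positive fraction of the elements by coins. We then restore their true functions in order of increasing in-degree, and show that little unpredictability is lost at each stage.

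Put $s=\gamma-1$, $\alpha=(1-s)/10$, $a=\min(p,1-p)$ and $e^{-h}=\max(p,1-p)$. Let $V_K$ be the set of elements of in-degree at least $K$. There are constants $0<b_1\le1/(2\zeta(\gamma))$ and $b_2$ such that the mean size of $V_K$ lies between $2b_1NK^{-s}$ and $\frac12b_2NK^{-s}$ for $1\le K\le N/2$. Below, $C$ denotes constants that depend only on $\gamma$ and $p$. Take $K_0$ large, again depending only on $\gamma$ and $p$, and set

$$c_0=hb_1K_0^{-s},\qquad \theta=\min(c_0/4,\,1/8),\qquad K_{l+1}=K_l^{1+\alpha}.$$

Let $L$ be the first index at which this sequence exceeds $N/2$, and replace that term by $K_L=(1-\theta)N$. The elements of $H=V_{K_L}$ are the *hubs*. Put $J_L=N$ and, for $l<L$,

$$J_l=\lceil K_0^{-s}K_l^{s+\alpha}\rceil,\qquad n_l=\lceil NK_l^{\alpha-1}\rceil,\qquad \epsilon_l=K_0^{-s}K_l^{-\alpha^2/2}.\tag{2}$$

The wiring whp has the following two properties for all $l<L$.

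**(P1)** $b_1NK_l^{-s}\le|V_{K_l}|\le b_2NK_l^{-s}$, and $|H|\ge b_1\theta N^{1-s}$.

**(P2)** Any $n_l$ elements of $V_{K_l}$ together read all but fewer than $n_l$ elements of the network.

The first follows from Chernoff's bound. For the second, an element of $V_{K_l}$ misses a given set of $n_l$ elements with probability at most $\exp(-K_l^\alpha)$. A union bound over the two sets gives a failure probability at most $(eK_l)^{2n_l}\exp(-n_lK_l^\alpha)\le e^{-n_l}$, and $n_l\ge N^\alpha$.

Let $\mathsf Q_l$ be the Markov chain in which the elements of $V_{K_l}$ toss new coins at every step, while all other elements follow their functions. A *guess of length $J$* assigns to each element $v$ either a bit or a time $t_v<J$. It *succeeds* on a path $X(0),\dots,X(J)$ if, for every $v$, the final value $X_v(J)$ equals the assigned bit or the earlier value $X_v(t_v)$. We measure unpredictability by the following condition.

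**(G$_l$)** From every initial state, every guess of length $J_l$ succeeds under $\mathsf Q_l$ with probability at most $e^{-c_lN}$.

The same bound then holds for longer guesses, conditionally on the path up to $J_l$ steps before the end, because references to that part of the path become fixed bits. Condition (G$_0$) holds with the $c_0$ above, since a successful guess must predict all the coins of $V_{K_0}$ at the last step. The next lemma carries such bounds from one level to the next.

**Lemma 1.** *Let $l<L$. Fix the wiring and the functions outside $V_{K_l}$, and assume (P1), (P2) and (G$_l$) with $c_l\le c_0$. Let $\mathcal E$ be a collection of at most $K_l^{3N}$ sets of paths of length $J_{l+1}$. Suppose that, whatever the states up to time $J_{l+1}-2J_l$, a continuation by $\mathsf Q_l$ falls in any given $E\in\mathcal E$ with probability at most $\beta$. Then, except with probability $e^{-N}$ over the remaining functions,*

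$$\mathsf Q_{l+1}(E)\le e^{C\epsilon_lN}\max(\beta,e^{-c_lN})\tag{3}$$

*for every initial state and every $E\in\mathcal E$.*

*Proof.* Write $K,J,n,\epsilon$ for the quantities at level $l$, and put $J'=J_{l+1}$, $B=V_{K_l}$ and $A=V_{K_{l+1}}$. For large $K_0$ and $N$ we have $8J\le J'\le2K^2$ and

$$Jn\le\epsilon N,\qquad Cn\log K\le\min(\epsilon N,\,h|A|/2),\qquad \frac{J'|A|}{J|B|}\ge\frac{K^{\alpha^2}}C.\tag{4}$$

For $l+1<L$ these follow from (2), (P1) and $1-\alpha-s(1+\alpha)\ge8\alpha$. At the last level, $N<2K^{1+\alpha}$, so the lower bound $b_1NK^{-s(1+\alpha)}$ on $|A|$ loses only a factor $\theta/2$. This is harmless because $K\to\infty$ there. The last ratio in (4) is then at least $\theta N^{9\alpha}/C$.

Fix $E$ and an initial state. Run $\mathsf Q_{l+1}$ from that state $R=\lceil K^2\rceil$ times in succession, with independent coins and the same tables, and average over the tables of $B\setminus A$. We study one run conditionally on all previous runs.

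Call an element of $B\setminus A$ *old* at a given state if its input pattern has occurred at an earlier state of this run or of a previous one. An element that is not old tosses a coin. Hence, given the past, any continuation satisfies

$$\Pr(\text{continuation})\le a^{-r}\,\mathsf Q_l(\text{continuation}),\tag{5}$$

where $r$ is the number of updates in it made by old elements.

Call a state *stale* if at least $n$ elements are old at it. To describe a stale state, list $n$ old elements, an earlier state with the same pattern for each, and the values of the elements that none of them reads. By (P2) there are fewer than $n$ such values. The runs contain at most $K^5$ states in all. Therefore a stale state at time $t$ implies the success of one of at most

$$M=\binom Nn K^{5n}2^n\le e^{Cn\log K}$$

guesses of length $t$, and this list of guesses is determined by the previous runs.

We obtain two bounds from this. First, a successful guess must predict the coins of $A$. By (4), for $t\ge1$,

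$$\Pr\big(X(t)\text{ is stale}\mid\text{past}\big)\le Me^{-h|A|}\le e^{-h|A|/2}.\tag{6}$$

Second, call a block of $J$ consecutive states *clean* if at most $g=\lfloor\epsilon N/|B|\rfloor$ of them are stale. The updates from a clean block have $r\le Jn+g|B|\le2\epsilon N$. By (5) and (G$_l$), for each $t$,

$$\Pr\big([t-J,t-1]\text{ is clean and }X(t)\text{ is stale}\big)\le a^{-2\epsilon N}Me^{-c_lN}.\tag{7}$$

Consider the $u=\lfloor J'/J\rfloor-3$ disjoint blocks $[1,J],[J+1,2J],\dots$. If none is clean, at least $u(g+1)$ of their states are stale. By (6), (4) and $|A|\gg\log N$, this has probability at most

$$\big(J'e^{-h|A|/2}\big)^{u(g+1)}\le e^{-h|A|u(g+1)/4}\le\exp\big(-K^{\alpha^2/2}K_0^{-s}N/C\big)\le e^{-c_0N}.$$

Suppose instead that one of these blocks is clean and that the event in (7) never occurs. Then the next state is not stale, so the block shifted by one step is again clean. By induction no later state is stale, and the last $2J$ steps have $r\le2Jn\le2\epsilon N$. Applying (5) to those steps, we find that the run lies in $E$ with probability at most

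$$e^{-c_0N}+J'a^{-2\epsilon N}Me^{-c_lN}+a^{-2\epsilon N}\beta\le\Lambda:=e^{C\epsilon N}\max(\beta,e^{-c_lN}).$$

This bound holds given any previous runs, so all $R$ runs lie in $E$ with probability at most $\Lambda^R$. That probability is the mean of $\mathsf Q_{l+1}(E)^R$ over the tables. By Markov's inequality, $\mathsf Q_{l+1}(E)>e^{\epsilon N}\Lambda$ has probability at most $e^{-\epsilon RN}\le e^{-KN}$. A union bound over the $2^NK^{3N}$ choices of initial state and set finishes the proof. ∎

Apply Lemma 1 to the $(J_{l+1}+2)^N$ guesses of length $J_{l+1}$, with $\beta=e^{-c_lN}$. It gives (G$_{l+1}$) with $c_{l+1}=c_l-C\epsilon_l$. The ratio $\sum_l\epsilon_l/c_0$ tends to zero as $K_0\to\infty$, uniformly in $N$. We can therefore fix $K_0$ so that whp

$$\text{(G}_l\text{) holds with }c_l\ge c_0/2\text{ for every }l\le L.\tag{8}$$

*Proof of part (a).* Let $w$ be an element at which $\Sigma_0$ and $\tilde\Sigma_0$ differ. Since $\theta\le1/8$, Hoeffding's inequality shows that whp at least half of the hubs read $w$, and every hub reads at least three quarters of the hubs. Fix the wiring and the functions outside $H$ so that these properties and (8) hold.

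Define a comparison process that follows the true network up to time $1$ and then continues as two conditionally independent copies of $\mathsf Q_L$. Let $T=\lfloor e^{cN}\rfloor$. Let $\mathcal O$ be the event that no hub sees the same pattern at two of the states

$$\Sigma_0,\tilde\Sigma_0,\Sigma_1,\tilde\Sigma_1,\dots,\Sigma_T,\tilde\Sigma_T,$$

except possibly at the first two. On $\mathcal O$, every hub entry used after the first step is new. Each realization in $\mathcal O$ therefore has the same probability in the true network as in the comparison process. It suffices to show that $\mathcal O$ is likely in the latter.

Take a hub and two states in the list, and let $t\ge1$ be the time of the later one. If $t\le N$, the later state carries new coins on at least $|H|/4$ inputs of the hub. For $\tilde\Sigma_1$ these are the hubs among those inputs that read $w$. The two patterns thus agree with probability at most $e^{-h|H|/4}$, and there are only $O(N^3)$ such cases.

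If $t>N$, condition on the states at time $1$ and on the other trajectory. The hub misses at most $\theta N$ elements, so agreement of the patterns implies the success of one of at most $2^{\theta N}$ guesses. By (8) this has probability at most $e^{-c_0N/4}$. There are $O(NT^2)$ such cases, so $\mathcal O$ holds whp if $c=c_0/10$. On $\mathcal O$ all the states are different. ∎

We now turn to the value of the overlap. By Lemma 1 it is enough to control $\mathsf Q_l$ at one fixed level, provided that the exponent obtained does not depend on the level. We will show that the average of many well-separated paths must approach the annealed fixed point. In Lemmas 2–6, all parameters stay fixed as $N\to\infty$, and the paths, profiles and labelings may depend on the network.

We use both the network and its *doubled* version, in which each element carries two bits and applies $f_v$ to each. A *$K$-path* is a sequence of states that obeys the update rule outside $V_K$. A *profile* $m$ assigns to each element $v$ a probability distribution $m_v$ on its values, and a state is a profile of point masses. Let $d(m,m')$ be the total variation distance between $m_v$ and $m'_v$, averaged over $v$. Let $\Phi(m)_v$ be the law of the output of $v$ when its inputs are drawn independently from $m$. A *$\delta$-orbit* is a sequence of profiles with $d\big(m(t+1),\Phi(m(t))\big)\le\delta$.

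For a doubled profile, $\omega(m)$ is the probability that the two bits of a uniformly chosen element agree. For single profiles we put $\omega(m,m')=\omega(m\otimes m')$ and identify $m_v$ with the probability of $1$. Then

$$\omega(m,m)+\omega(m',m')-2\omega(m,m')=\frac2N\sum_v(m_v-m'_v)^2.\tag{9}$$

Two elementary facts hold whp. First, for fixed $j$, the ancestors up to depth $j$ of all but $o(N)$ elements form a tree. Indeed, the laws $P_N$ are tight, so the number of these ancestors is bounded in probability. Second, for fixed $K$,

$$d(\Phi(m),\Phi(m'))\le b_2K^{-s}+K\sqrt{3\,d(m,m')}\qquad\text{for all }m,m'.\tag{10}$$

To see this, let $o_w$ be the number of elements outside $V_K$ that read $w$. Chebyshev's inequality gives $\sum_wo_w^2\le3K^2N$ whp, and (10) follows from Cauchy–Schwarz. Thus $\Phi$ is continuous, uniformly in $N$.

Next we quantify how far a labeling of the network can be correlated with the wiring and the functions. Let $Y$ assign to each element a label from a fixed finite alphabet. For $v\notin V_K$, let $Z_v$ record $f_v$ and the labels of the inputs of $v$. For $v\in V_K$, put $Z_v=\star$. Let $Z^\circ$ be the same record for a newly drawn element whose inputs are independent and uniform.

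Define $\Delta_K(Y)$ as the relative entropy of the law of $Z_v$, for uniform $v$, with respect to the law of $Z^\circ$. It cannot increase when $K$ is lowered or when the labels are replaced by functions of them. We write $S$ for Shannon entropy. The following is a directed form of the entropy inequalities for random graphs [14].

**Lemma 2.** *Whp, every random labeling $Y$ of the network satisfies*

$$\mathbb E\,\Delta_K(Y)\le S(Y_v\mid Z_v)-S(Y)/N+o(1),\tag{11}$$

*where $v$ is uniform and independent of $Y$, and the network is held fixed.*

*Proof.* Fix an empirical law $\mathcal L$ for the pairs $(Y_v,Z_v)$. It determines the value $\Delta$ of $\Delta_K$. At most $\exp[NS_{\mathcal L}(Y_v,Z_v)]$ sequences of pairs have this empirical law. Given the labels in such a sequence, the network produces its records with probability at most

$$e^{O(K^2)}\prod_v\Pr(Z^\circ=Z_v)=e^{O(K^2)}\exp\{-N[S_{\mathcal L}(Z_v)+\Delta]\}.$$

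The prefactor accounts for drawing the inputs without replacement.

There are polynomially many laws $\mathcal L$. By Markov's inequality, whp each of them is realized by at most $\exp\{N[S_{\mathcal L}(Y_v|Z_v)-\Delta+o(1)]\}$ labelings. Now $S(Y)$ is at most $O(\log N)$ plus the mean logarithm of this count. Concavity of conditional entropy gives (11). ∎

A bound on $\Delta_K$ lets us turn collections of paths into approximate orbits of $\Phi$. The proof uses the pinning argument of Ref. [15].

**Lemma 3.** *Given $j$ and $\delta>0$, there are $D$ and $G$ for which the following holds whp. Let $\Delta_D(Y)\le4$. Let $W^\tau$ be $D$-paths of length $j$, indexed by a finite set, such that the history $W_v^\tau$ of each element is a fixed function of $(\tau,Y_v)$. Then any partition of the indices can be refined, splitting each class into at most $G$ parts, so that all but a fraction $\delta$ of the indices lie in classes whose average path is a $\delta$-orbit.*

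*Proof.* Take $\tau$ uniform, and let $w_1,w_2,\dots$ be independent uniform elements. Refine the partition by the histories of $w_1,\dots,w_r$. Let $S_r$ be the entropy of $W^\tau_{w_{r+1}}$ given the class of $\tau$, averaged over the $w$'s. This sequence is nonincreasing and lies in $[0,(j+1)\log4]$. For any $\eta>0$ there is thus an $r$, bounded in terms of $j$, $D$ and $\eta$, with $S_r-S_{r+D}\le\eta$.

Take $k\le D$ further independent uniform elements. Within a class, compare the joint law of their histories with the product of its marginals. By the chain rule, the mean relative entropy between the two is $\sum_{i<k}(S_r-S_{r+i})\le D\eta$.

Let $\psi(Z)$ be the corresponding total variation distance, averaged over classes, for the inputs recorded in $Z$, and put $\psi(\star)=0$. By Pinsker's inequality we can fix $w_1,\dots,w_r$ so that $\mathbb E\psi(Z^\circ)\le\sqrt{D\eta}$. Since $\Delta_D\le4$, an event of probability $\pi$ for $Z^\circ$ has probability at most $5/\log(1/\pi)$ for $Z_v$. Hence $\mathbb E\psi(Z_v)\to0$ as $\eta\to0$.

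At an element outside $V_D$, the error of the class average in any step is at most the total variation distance just considered. The largest step error therefore has mean at most $b_2D^{-s}+\mathbb E\psi(Z_v)$. Choose $D$, and then $\eta$, to make this at most $\delta^2$, and apply Markov's inequality. ∎

The next lemma shows that an approximate orbit that keeps returning to its starting point must follow the annealed map.

**Lemma 4.** *Given $\varepsilon,\kappa>0$, there are $q$ and $\rho>0$ such that, for every $j$, some $\delta>0$ has the following property whp. If $m(0),\dots,m(j)$ is a doubled $\delta$-orbit with $\omega(m(0))\le1-\kappa$, and $d(m(t),m(0))\le\rho$ for at least $q$ times $t\ge1$, then $|\omega(m(j))-x^*|\le\varepsilon$.*

*Proof.* Draw the values $X_v(0)$ independently from $m(0)$, run the doubled network for $j$ steps, and let $Y_v$ be the history of $v$. Then $S(Y)=N\,S(X_v(0)\mid v)$. Outside $V_K$, the record $Z_v$ determines all of $Y_v$ except its first entry. By (11),

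$$\mathbb E\Delta_K(Y)\le S\big(X_v(0)\mid X_v(1),\dots,X_v(j)\big)-S\big(X_v(0)\mid v\big)+jb_2K^{-s}\log4+o(1).\tag{12}$$

If the ancestors of $v$ form a tree, the values $X_v(t)$ at different times depend on disjoint sets of initial values. They are then independent, with laws $\Phi^t(m(0))_v$. By (10), we can choose $\delta$ so that $d(\Phi^t(m(0)),m(t))\le\min(\rho,\varepsilon/4)$ for all $t\le j$.

Let $\hat m$ be the empirical distribution of $X_v(t)$ over $q$ of the return times. Its mean distance from $m_v(0)$ is at most $2\rho+q^{-1/2}+o(1)$. Apart from the $o(N)$ exceptional elements, the conditional law of $X_v(0)$ given $\hat m$ is $\mathbb E[m_v(0)\mid\hat m]$. Its mean distance from $m_v(0)$ is therefore at most twice that bound.

Entropy is uniformly continuous on the simplex. So the difference of entropies in (12) is as small as we wish if $\rho$ is small and $q$ is large, *uniformly in $j$*. We then choose $K$, depending on $j$, to make the next term small.

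For a newly drawn element of in-degree $k$, the two outputs at time $t+1$ agree with probability $1-2p(1-p)[1-\omega(X(t))^k]$. Pinsker's inequality thus gives, simultaneously for all $t<j$,

$$|\omega(X(t+1))-F(\omega(X(t)))|\le\sqrt{\Delta_K(Y)/2}+CK^{-s}+o(1).$$

Also $\omega(X(0))\le1-\kappa/2$ with probability $1-o(1)$. The point $x^*$ attracts $[0,1-\kappa/2]$ uniformly, and $j\ge q$. If $q$ is large and the errors are small, it follows that $|\omega(X(j))-x^*|\le\varepsilon/2$ with probability at least $1-\varepsilon/4$. Finally, $\mathbb E\,\omega(X(j))$ is within $\varepsilon/4+o(1)$ of $\omega(m(j))$. Starting from a slightly smaller $\varepsilon$ absorbs the $o(1)$. ∎

A single path need not return anywhere. We create returns by averaging it over suitable classes of times, using an energy increment on two scales as in the strong regularity lemma [16].

**Lemma 5.** *Given $\varepsilon,\kappa>0$, there are $T$ and $K$ such that whp every doubled $K$-path $X(0),\dots,X(T)$ with $\omega(X(t))\le1-\kappa$ for all $t$ has time-averaged overlap within $\varepsilon$ of $x^*$.*

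*Proof.* Take $q$ and $\rho$ from Lemma 4, and put $\eta=\varepsilon\rho^2/16$. Let $\|m-m'\|^2$ be the squared Euclidean distance between the probability vectors $m_v$ and $m'_v$, averaged over $v$. Then $d\le\|\cdot\|\le\sqrt2$. Let $e(r)$ be the minimum, over sets of at most $r$ profiles called *centers*, of the time average of the squared distance from $X(t)$ to the nearest center.

For each $r$, put $j=2r(q+1)$. Choose $\delta\le\varepsilon$ that works in Lemma 4 for all lengths up to $j$, take $D$ and $G$ from Lemma 3, and put $r^+=(j+1)r^{j+1}G$. The function $e$ is nonincreasing and lies in $[0,2]$. Iterating $r\mapsto r^+$ from $1$, we find an $r$ with $e(r)-e(r^+)\le\eta$. It is bounded in terms of $\varepsilon$ and $\kappa$, and so are $j$ and $D$.

Choose $T$ much larger than $j/\eta$, and label each element by its whole history. Lemma 2 gives $\Delta_K\le(1+Tb_2K^{-s})\log4+o(1)$, which is at most $4$ for a large enough $K\ge D$.

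Let $z(t)$ be the nearest of $r$ optimal centers to $X(t)$. Apply Lemma 3 to the segments $X(\tau),\dots,X(\tau+j)$, $0\le\tau\le T-j$, starting from the partition by $(z(\tau),\dots,z(\tau+j))$. For uniform $\tau$, let $m(0),\dots,m(j)$ be the average segment in its class. At most $r^+$ profiles arise in this way, and $z(\tau+i)$ is constant on each class. Pythagoras' identity gives

$$\mathbb E\|m(i)-z(\tau+i)\|^2\le e(r)-e(r^+)+O(j/T)\le2\eta.$$

By Markov's inequality, with probability at least $1-\varepsilon$, at least half of the profiles $m(i)$ are within $\rho/2$ of a center. In that case $q+1$ of them are within $\rho/2$ of the same center. If $m$ is also a $\delta$-orbit, Lemma 4 applies from the first of these times and gives $|\omega(m(j))-x^*|\le\varepsilon$.

The mean of $\omega(m(j))$ is the time-averaged overlap of $X$, up to $O(j/T)$. The total error is at most $4\varepsilon$, and we rename $\varepsilon$. ∎

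To pass from time averages to a single time, we use many paths at once. Call $R$ undoubled $K$-paths of length $j$ a *family* if they satisfy two conditions:

1. The labeling by all $R$ histories has $\Delta_K\le4$.
2. Any two states on different paths have overlap at most $1-\kappa$.

The *endpoint* of a family is the average of its $R$ final states.

**Lemma 6.** *Given $\varepsilon,\kappa>0$, there are $j$, $K$ and $R$ such that whp the endpoints $m,m'$ of any two families, possibly the same one, satisfy $|\omega(m,m')-x^*|\le\varepsilon$.*

*Proof.* Take $q$ and $\rho$ from Lemma 4 for $(\varepsilon,\kappa/2)$, and put $\eta=\min(\kappa/2,\rho^2/(32q))$. Take $T$ and $K$ from Lemma 5 for $(\eta,\kappa)$, and put $j=T+q$. Choose $\delta\le\varepsilon$ so that $2\delta$ works in Lemma 4 for all lengths up to $j$. Take $D$ and $G$ from Lemma 3, increase $K$ to at least $D$, and let $R\ge G/(\eta\varepsilon)$.

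Lemma 3 splits a family into at most $G$ classes. All but a fraction $2\varepsilon$ of the paths lie in *good* classes, meaning those with at least $1/\eta$ members whose average $m(t)$ is a $\delta$-orbit. In a good class, $\omega(m(t),m(t'))$ is an average over pairs of members, and identical pairs have weight at most $\eta$. In particular, $\omega(m(t),m(t))\le1-\kappa/2$.

Apply Lemma 5 to pairs of different members, each shifted in time by at most $q$. For $1\le i\le q$, each of the three overlaps in (9) for $m(t)$ and $m(t+i)$ then has average over $0\le t\le T$ within $2\eta$ of $x^*$. Hence the time average of $d(m(t),m(t+i))^2$ is at most $4\eta$.

Now take two good classes, with averages $m$ and $m'$. Since $8q\eta\le\rho^2/4$, there is a time $t\le T$ at which all $2q$ of these distances are at most $\rho/2$. From that time on, $m\otimes m'$ is a doubled $2\delta$-orbit with $q$ returns. By (9), its initial overlap is at most $1-\kappa/2$. Lemma 4 gives $|\omega(m(j),m'(j))-x^*|\le\varepsilon$. Averaging over pairs of classes gives the claim with $5\varepsilon$ in place of $\varepsilon$. ∎

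*Proof of part (b).* Choose $\kappa>0$ so that a Hamming ball of radius $\kappa N$ contains at most $e^{c_0N/8}$ states. Take $j,K,R$ from Lemma 6 and put $\xi=\min(1/R,c_0/8)$. These constants do not depend on the level. We can therefore fix a level $l$, independent of $N$, such that $K_l\ge K$, $J_l\ge j$ and $C\sum_{i\ge l}\epsilon_i\le\xi/2$, with $C$ as in (3).

Suppose that $\mathsf Q_l$, from some initial state, lies in a set $E$ of states at time $2J_l$ with probability at least $e^{-\xi N}$. We claim that there is a family whose final states all belong to $E$.

Let $\nu$ be the law of the path conditioned on ending in $E$, and draw $R$ independent paths from $\nu$. By (8), any given state at a time $t\ge J_l$ has $\nu$-probability at most $e^{-3c_0N/8}$. By the choice of $\kappa$, the last $j$ steps of the paths satisfy condition 2 with probability $1-o(1)$.

Let $Y$ label each element by its $R$ histories, and put $U=-\mathbb E_\nu\log\mathsf Q_l(\text{path})$. Then $S(Y)\ge R(U-\xi N)$. Outside $V_{K_l}$, the record $Z_v$ determines $Y_v$ except for the common initial bit. Inside $V_{K_l}$, the entropy of the later bits is at most their mean negative log-probability as coins. Therefore $S(Y_v|Z_v)\le\log2+RU/N$, and Lemma 2 gives

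$$\mathbb E\Delta_{K_l}(Y)\le\log2+R\xi+o(1)<2.$$

Condition 1 thus holds with probability at least $1/2$, which proves the claim.

In particular, a family exists. Let $m^*$ be the endpoint of the first family in a fixed ordering. It depends only on the wiring and on the functions outside $V_{K_l}$. By Lemma 6 and (9), every endpoint $m$ has $N^{-1}\sum_v(m_v-m^*_v)^2\le2\varepsilon$. Consequently $|\omega(m,z)-\omega(m^*,z)|\le\sqrt{2\varepsilon}$ for every profile $z$. So no family has all its final states in either of the sets

$$E_z^\pm=\big\{X:\ \pm[\omega(X,z)-\omega(m^*,z)]>\sqrt{2\varepsilon}\big\}.$$

By the claim, $\mathsf Q_l$ lies in $E_z^\pm$ at time $2J_l$ with probability less than $e^{-\xi N}$, from every initial state.

Let $z$ range over the $2^N$ states and $m^*$, and apply Lemma 1 at the levels $l,\dots,L-1$. At each level, the Markov property extends the bound from time $J_{i+1}$ to all later times. We conclude that whp, from every initial state and at every time $t\ge N$,

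$$\mathsf Q_L\big(X(t)\in E_z^\pm\big)\le e^{-\xi N/2}.\tag{13}$$

Return to the comparison process of part (a), and let $t>N$. Apply (13) to the first trajectory with $z=\tilde\Sigma_t$, conditionally on the second, and to the second with $z=m^*$. Except with probability $4e^{-\xi N/2}$,

$$|\omega(\Sigma_t,\tilde\Sigma_t)-\omega(m^*,m^*)|\le2\sqrt{2\varepsilon}.$$

Lemma 6 gives $|\omega(m^*,m^*)-x^*|\le\varepsilon$. A union bound covers all $t\le e^{c'N}$ with $c'=\min(c,\xi/4)$. The comparison process has the law of the true network on $\mathcal O$, and $\varepsilon$ is arbitrary, so part (b) follows. ∎

For $1<\gamma<2$, the chaotic phase found in Ref. [4] is thus a property of the quenched network on an exponential time scale. A single flipped bit damages a fraction $1-x^*$ of the elements, and this fraction persists at every step. This happens although a fraction $1/\zeta(\gamma)$ of the elements have only one input and the hubs are a vanishing minority.

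Several questions remain open. We have not computed the optimal $c$, and the theorem does not say how the closing time is divided between the transient and the period. The condition $\gamma<2$ is essential to our proof, since it allows a small part of $V_K$ to read almost the whole network, as in (P2). For $\gamma>2$, the elements of $V_K$ together have only about $NK^{2-\gamma}$ inputs, so their noise must be amplified by elements of low in-degree. Controlling that amplification over long times would be needed to extend the result up to the transition at $\gamma_c(p)$.
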